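\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{geometry,enumitem}

\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)}}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ex}{Examples}

\begin{document}

\title{The Horton--Strahler number of $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Horton--Strahler number of a tree counts how often the external branches have to be removed until nothing is left. We determine its growth for the tree of a $\Lambda$-coalescent with $n$ leaves. The decisive quantity is the number $d(n)$ of steps that Newton's method, started at $n$, takes to find the zero of the coalescent's rate of decrease $\mu$. Under a logarithmic moment condition at $p=1$, and with no regularity assumption on $\Lambda$, the expected Horton--Strahler number lies between constant multiples of $d(n)$ and $d(n)+\log\log n$. If $\mu$ is regularly varying with exponent $1$, as it is for the Bolthausen--Sznitman coalescent and whenever there is dust, the Horton--Strahler number equals $d(n)$ up to an error $o(d(n)+\log\log n)$. For exponents $\al\in(1,2]$ it is asymptotic to $\log n/\log R_\al$, with a constant $R_\al$ given by a system of differential equations. Altogether we obtain a law of large numbers for every Beta-coalescent. Depending on the parameters, the growth is of order $\log n$, $\log n/\log\log n$, $\log\log n$ or $\log\log\log n$.

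\bigskip
\noindent\emph{AMS 2020 subject classification:} 60J90 (primary), 60C05, 60F05, 05C05\\
\emph{Keywords:} $\Lambda$-coalescent, Horton--Strahler number, register function, external branches, rate of decrease, Newton's method, Beta-coalescent, Bolthausen--Sznitman coalescent
\end{abstract}

\section{Introduction and main results}

The ancestry of a sample from a large population is commonly described by a $\Lambda$-coalescent. This class of random trees, due to Pitman \cite{Pit99} and Sagitov \cite{Sag99}, contains Kingman's coalescent \cite{King82}, the Bolthausen--Sznitman coalescent \cite{BS98} and the Beta-coalescents. Their height, total length and external branch lengths are by now understood under weak assumptions, see \cite{DK19a,DK19b} and the survey \cite{KW20}. Here we study a functional of the tree's shape which arises by iterating the notion of an external branch. Remove all external branches, join the edges that meet at a vertex with only one remaining child, and repeat. The number of rounds that erases the tree is its Horton--Strahler number. It was introduced to classify river networks \cite{Hor45,Str52}, and in computer science it is the number of registers required to evaluate an expression \cite{Ers58}. Surveys are \cite{ELS14,KZ20}.

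For uniform binary trees with $n$ leaves, the expected Horton--Strahler number is $\log_4n+O(1)$ by results of Flajolet, Raoult and Vuillemin \cite{FRV79} and Kemp \cite{Kem79}. Conditioned Galton--Watson trees were treated by Brandenberger, Devroye and Reddad \cite{BDR21} and by Khanfir \cite{Kha24}. For coalescents, the published results that we know of concern Kingman's case, in which the tree has the shape of a random binary search tree. Kruszewski \cite{Kru99} proved the upper bound $(1+o_P(1))\log_3n$. Kovchegov and Zaliapin \cite{KZ17} found the asymptotic number of branches surviving a fixed number of rounds. We are not aware of a result on the Horton--Strahler number for any $\Lambda$-coalescent with multiple mergers. The usual recursion over independent subtrees at the root is not available for these trees. In this paper we determine the growth of the Horton--Strahler number for coalescents with and without dust, by working from the leaves.

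\medskip

Let $\Lambda$ be a finite, non-zero measure on $[0,1]$. The $n$-coalescent $(\Pi_n(t),\,t\ge0)$ is the Markov chain on the partitions of $\{1,\ldots,n\}$ which starts from singletons and in which, among $b$ blocks, each group of $k$ blocks merges at rate
\[\lambda_{b,k}:=\int_{[0,1]}p^{k-2}(1-p)^{b-k}\,\Lambda(dp),\qquad 2\le k\le b.\]
The total jump rate and the rate of decrease are
\[\lambda(b):=\sum_{k=2}^b\binom bk\lambda_{b,k}\qquad\text{and}\qquad\mu(b):=\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k},\]
and both vanish for $b\le1$. The coalescent has a dust component if and only if the non-decreasing sequence $\mu(b)/b$ is bounded \cite{Pit99,DK19a}.

We give each block $B$ an \emph{order} $o(B)$. Singletons have order $1$. A merger of blocks with orders $o_1\ge o_2\ge\cdots$ creates a block of order
\begin{equation}\label{rule}
\max(o_1,\,o_2+1).
\end{equation}
The blocks of order $k$ make up the branches that are removed in round $k$. The \emph{Horton--Strahler number} $S_n$ is the order of the final block $\{1,\ldots,n\}$.

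Our results are expressed through the map $g:\N\to\N$ given by $g(1):=1$ and
\[g(b):=\Big\lceil b-\frac{\mu(b)}{\mu(b)-\mu(b-1)}\Big\rceil,\qquad b\ge2.\]
It satisfies $1\le g(b)\le\lceil b/2\rceil$, see Lemma \ref{prop}. Writing $g^{\circ k}$ for the $k$-th iterate, we put
\[d(n):=\min\{k\ge0:\ g^{\circ k}(n)=1\}.\]
If $\mu$ is interpolated linearly, then $d(n)$ is the number of steps in which Newton's method, with left derivatives, gets from $n$ to the zero $1$ of $\mu$. Mergers of almost all blocks are kept in check by the condition
\begin{equation}\label{log}
\int_{[0,1]}|\log(1-p)|\,\Lambda(dp)<\infty,
\end{equation}
which is familiar from the study of the last merger \cite{KSW18}. It puts no restriction on $\Lambda$ near $0$, and it holds for all the coalescents named above.

The first theorem gives the magnitude of $S_n$ without any further assumption.

\begin{theorem}\label{general}
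Assume \eqref{log}. Then there are constants $0<c\le C<\infty$, depending on $\Lambda$, such that
\[c\,d(n)\ \le\ \E[S_n]\ \le\ C\big(d(n)+\log\log n\big),\qquad n\ge3.\]
If the coalescent comes down from infinity, then the term $\log\log n$ may be omitted.
\end{theorem}

For exact asymptotics we require $\mu$ to be regularly varying at infinity. Its exponent $\al$ then belongs to $[1,2]$, and the cases $\al=1$ and $\al>1$ behave differently. In the first one, Newton's method also yields the right constant.

\begin{theorem}\label{one}
Assume \eqref{log}, and let $\mu$ be regularly varying with exponent $1$. Then
\[\E\,|S_n-d(n)|\ =\ o\big(d(n)+\log\log n\big)\]
as $n\to\infty$. In particular, $S_n/d(n)\to1$ in $L^1$ if $\liminf_n d(n)/\log\log n>0$.
\end{theorem}

The assumption on $\mu$ is satisfied by every coalescent with a dust component. It also holds for the Bolthausen--Sznitman coalescent and for certain coalescents that come down from infinity.

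\medskip

Now let $1<\al\le2$ and $\beta:=\al-1$. Define functions $x_1,x_2,\ldots$ on $[0,\infty)$ by
\begin{equation}\label{ode}
x_1(s)=(1+s)^{-1/\beta},\qquad x_{k+1}'=x_k^\al-\frac\al\beta\,x_k^\beta\,x_{k+1},\qquad x_{k+1}(0)=0,
\end{equation}
and let $\bar x_k:=\max_{s\ge0}x_k(s)$. The next result does not need condition \eqref{log}.

\begin{theorem}\label{regvar}
Let $\mu$ be regularly varying with exponent $\al\in(1,2]$. Then the limit $R_\al:=\lim_{k\to\infty}\bar x_k^{-1/k}$ exists, and
\[\frac{S_n}{\log n}\ \longrightarrow\ \frac1{\log R_\al}\]
in $L^1$ as $n\to\infty$. Moreover,
\begin{equation}\label{Rbounds}
\frac\al\beta\ <\ \Big(\int_0^1(1-z^\beta)^\al\,dz\Big)^{-1}\ <\ R_\al\ \le\ \frac{\al^{\al/\beta}}\beta .
\end{equation}
\end{theorem}

In this situation $d(n)\sim\log n/\log(\al/\beta)$. By \eqref{Rbounds}, the limit of $S_n/d(n)$ is therefore smaller than $1$ for every $\al>1$, and it tends to $1$ as $\al\downarrow1$. For $\al=2$, the system \eqref{ode} is due to Kovchegov and Zaliapin \cite{KZ17}. They proved that $(\int_0^\infty x_k^2)^{-1/k}$ converges to a number in $[2,4]$, called the Horton exponent, and obtained the numerical value $3.0438\ldots$ By Proposition \ref{exponent} below, this number is $R_2$. Since \eqref{Rbounds} gives $R_2>3$, the bound from \cite{Kru99} is not sharp.

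\medskip

Theorem \ref{general} cannot hold without an additional term in the upper bound. Indeed, $d(n)$ is bounded whenever $\lambda(n)$ is, while $S_n$ diverges on account of rare events. Our last theorem identifies the slowest possible growth.

\begin{theorem}\label{slow}
Assume \eqref{log}. Then $\E[S_n]\ge(1+o(1))\log_2\log\log n$ as $n\to\infty$. If in addition $\lambda(n)=O((\log n)^c)$ for some $c>0$, then
\[S_n\ =\ \log_2\log\log n+O_P(\log\log\log\log n).\]
\end{theorem}

Together, the last three theorems cover the whole Beta family.

\begin{cor}\label{beta}
Let $\Lambda$ be the Beta$(a,b)$-distribution with $a,b>0$. Then $S_n/s_n\to1$ in probability as $n\to\infty$, where
\[s_n:=\begin{cases}
\log n\,/\log R_{2-a}&\text{for }0<a<1,\\[.5ex]
\log n\,/\log\log n&\text{for }a=1,\\[.5ex]
\log\log n\,/\,|\log(2-a)|&\text{for }1<a<2,\\[.5ex]
\log_2\log\log n&\text{for }a\ge2.
\end{cases}\]
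\end{cor}

\begin{ex}
\begin{enumerate}
\item If $\Lambda(\{0\})>0$, then $S_n/\log n\to1/\log R_2$, whatever the rest of $\Lambda$ may be.
\item Let $\Lambda(dp)=(\log(e/p))^\gamma\,dp$ with $\gamma\in\R$. The case $\gamma=0$ is the Bolthausen--Sznitman coalescent. For $\gamma>0$ the coalescent comes down from infinity, and for $\gamma<-1$ it has dust. Here $g(n)=n(\log n)^{-\max(1,-\gamma)+o(1)}$, and Theorem \ref{one} gives
\[\frac{\log\log n}{\log n}\,S_n\ \longrightarrow\ \frac1{\max(1,-\gamma)}\qquad\text{in }L^1.\]
\item If $\Lambda$ is a point mass at some $p\in(0,1)$, then $\lambda$ is bounded, and $S_n/\log_2\log\log n\to1$ in probability for every value of $p$.
\end{enumerate}
\end{ex}

Two questions remain. We do not know how far \eqref{log} can be relaxed. Also, when $d(n)=o(\log\log n)$ but $\lambda(n)$ is not bounded by a power of $\log n$, our theorems give bounds for $S_n$ and not its exact order.

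\medskip

Let us indicate how the proofs work. The starting point is an idea of Diehl and Kersting \cite{DK19b}, namely that the external branches are governed by $\mu$ alone. Their Theorem 4.1 states that, in the absence of dust, an external branch is longer than $\int_{r_n}^ndx/\mu(x)$ with probability $\mu(r_n)/\mu(n)+o(1)$. In infinitesimal terms, an external branch ends at rate $\delta(b):=\mu(b)-\mu(b-1)$ when $b$ lineages are present. We apply this principle after each round of removal. If $Y_k$ is the number of blocks of order at least $k$, then $Y_k-Y_{k+1}$ counts the external lineages after $k-1$ rounds, and $Y_{k+1}$ turns out to have the exact drift
\[\delta(Y_k)\Big(Y_k-\frac{\mu(Y_k)}{\delta(Y_k)}-Y_{k+1}\Big).\]
Thus $Y_{k+1}$ is attracted to the Newton iterate of $Y_k$. The difficulty is that this has to be used for a growing number of orders, and that in general the $Y_k$ are not concentrated.

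For the lower bounds we stop the coalescent and restart it from a subset of its blocks, as was done for the longest external branches in \cite{DK19b}. For the upper bounds in Theorems \ref{general} and \ref{one} we prove an inequality between the occupation times of different orders (Lemma \ref{transfer}), which is the main new tool. We measure block numbers on a logarithmic scale, as in \cite{BBL10,KSW18}. Theorem \ref{regvar} combines a fluid limit with a decomposition of the coalescent into stages.

Newton's method has been linked to Horton--Strahler numbers before. Esparza, Kiefer and Luttenberger \cite{EKL10} showed that the Newton approximants of an algebraic system enumerate its derivation trees of bounded Horton--Strahler number, and in \cite{KZ17} the equations for Kingman's coalescent are recognized as the quasilinearization of a Riccati equation.

\medskip

Section \ref{sec_prop} collects facts about $\mu$ and $g$, and Section \ref{sec_orders} describes the evolution of the orders. Sections \ref{sec_lower} and \ref{sec_upper} provide the general lower and upper bounds, from which Theorems \ref{general} and \ref{one} are deduced in Section \ref{sec_proofs}. Section \ref{sec_ode} treats the system \eqref{ode}. The remaining results are proved in Sections \ref{sec_regvar} and \ref{sec_slow}.

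\section{The rate of decrease and its Newton map}\label{sec_prop}

Multiplying $\Lambda$ by a constant changes neither $g$ nor the law of $S_n$. From now on we take $\Lambda([0,1])=1$, so that any two blocks merge at rate $1$.

We shall often use the consistency of $\Lambda$-coalescents \cite{Pit99}: any $b$ of the present blocks evolve among themselves as a $b$-coalescent. Let $\xi$ be the number of these $b$ blocks that take part in a merger. A specified one of them merges with at least one of the other $b-1$ at rate
\[\delta(b):=\int_{[0,1]}\frac{1-(1-p)^{b-1}}p\,\Lambda(dp),\qquad b\ge1.\]
Here and below, integrands are extended continuously to $p=0$. We put $\delta(0):=0$. Disregarding the specified block lowers $(\xi-1)^+$ by one in exactly these mergers, hence $\delta(b)=\mu(b)-\mu(b-1)$. Summing over the $b$ blocks gives $b\,\delta(b)=\mu(b)+\lambda(b)$. In terms of the non-increasing sequence $\pi_j:=\int(1-p)^{j-1}\Lambda(dp)$, with $\pi_1=1$, we obtain the well-known formulae
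\begin{equation}\label{sums}
\delta(b)=\sum_{j=1}^{b-1}\pi_j,\qquad\mu(b)=\sum_{j=1}^{b-1}(b-j)\pi_j,\qquad\lambda(b)=\sum_{j=1}^{b-1}j\pi_j .
\end{equation}
Consequently $g(b)=\lceil r(b)\rceil$, where
\[r(1):=1\qquad\text{and}\qquad r(b):=\frac{\lambda(b)}{\delta(b)},\quad b\ge2.\]

\begin{lem}\label{prop}
\begin{enumerate}
\item We have $\mu(b)\le b\,\delta(b)\le2\mu(b)$. For $b\ge2$, also $\delta(b)\ge1$, $1\le\lambda(b)\le b^2$ and $1\le r(b)\le b/2$. In particular, $r\le g\le2r$ and $g(2b)\le b$ for all $b\ge1$.
\item The functions $r$, $g$ and $d$ are non-decreasing. For $1\le b\le b'$,
\[r(b')\le2\,(b'/b)^2\,r(b)\qquad\text{and}\qquad g(b')\le4\,(b'/b)^2\,g(b).\]
\item For $n\ge1$, we have $\delta(n)\le6^{d(n)}$.
\item If $\mu$ is regularly varying with exponent $\al$, then $b\,\delta(b)\sim\al\mu(b)$ and $g(b)/b\to1-1/\al$ as $b\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
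(i) Use \eqref{sums} together with $\lambda(b)\le\mu(b)$ and $b\,\delta(b)=\mu(b)+\lambda(b)$.

(ii) By \eqref{sums}, $r(b)$ is the average of $1,\ldots,b-1$ with weights $\pi_j$. Hence $r$ is non-decreasing, and so are $g$ and $d$. Similarly, $\lambda(b)/\binom b2$ is the average of $\pi_1,\ldots,\pi_{b-1}$ with weights $j$, and is thus non-increasing. For $b\ge2$ it follows that $\lambda(b')\le2(b'/b)^2\lambda(b)$, which gives the bound for $r$. The case $b=1$ and the bound for $g$ follow from (i).

(iii) Let $b\ge2$. As $\pi_j$ is non-increasing, $\delta(2b)\le3\delta(b)$. Furthermore,
\[\sum_{2g(b)\le j<b}\pi_j\ \le\ \frac{\lambda(b)}{2g(b)}\ \le\ \frac{\delta(b)}2,\]
so that $\delta(b)\le2\delta(2g(b))$. Thus $\delta(2b)\le6\,\delta(2g(b))$, and iteration yields $\delta(2n)\le6^{d(n)}\delta(2)=6^{d(n)}$.

(iv) The first claim is the monotone density theorem \cite[Theorem 1.7.2]{BGT87}. The second one follows from it and the definition of $g$.
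\end{proof}

Condition \eqref{log} bounds the speed at which the logarithm of the number of blocks can fall.

\begin{lem}\label{lograte}
Under \eqref{log}, there is a constant $c_\Lambda<\infty$ such that
\[\sum_{k=2}^b\binom bk\lambda_{b,k}\,\log\frac b{b-k+1}\ \le\ c_\Lambda\,\delta(b),\qquad b\ge2.\]
\end{lem}

\begin{proof}
With the harmonic numbers $H_0=0,H_1,H_2,\ldots$, the logarithm is at most $H_{b-1}-H_{b-k}$. If $B_i$ is binomial with parameters $i$ and $1-p$, then
\[\E[H_{B_i}]-\E[H_{B_{i-1}}]=(1-p)\,\E\Big[\frac1{B_{i-1}+1}\Big]=\frac{1-p^i}i .\]
For $\xi:=b-B_b$ this gives $\E[H_b-H_{b-\xi}]=\sum_{i=1}^bp^i/i$. Subtracting $\PP(\xi\ge1)/b$ and using $p=\E[\xi]/b$, we get
\[\E[H_{b-1}-H_{b-\xi};\,\xi\ge2]=\frac{\E[(\xi-1)^+]}b+\sum_{i=2}^b\frac{p^i}i .\]
Divide by $p^2$ and integrate with respect to $\Lambda$. The sum in the lemma is then at most $\mu(b)/b+\int\sum_{i\ge2}i^{-1}p^{i-2}\,\Lambda(dp)$. The integral is finite by \eqref{log}, and Lemma \ref{prop} (i) completes the proof.
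\end{proof}

\section{The evolution of the orders}\label{sec_orders}

Let $Y_k(t)$ be the number of blocks of $\Pi_n(t)$ with order at least $k$, where $n$ is suppressed in the notation. For a given merger, let $\xi_k$ be the number of participating blocks with order at least $k$. The blocks and their orders form a Markov chain with finitely many states. Hence, if some quantity is summed over the mergers, then the sum minus the time integral of its rate is a martingale. The rate belonging to the increments of a process is called its drift. In Section \ref{sec_regvar} we shall also admit arbitrary initial orders in $\N$.

\begin{lem}\label{drift}
The following statements hold for any initial orders.
\begin{enumerate}
\item The process $Y_1$ has drift $-\mu(Y_1)$, and $Y_{k+1}$ has drift $\lambda(Y_k)-\delta(Y_k)Y_{k+1}$ for $k\ge1$.
\item The sum $\sum_B2^{o(B)}$ over the present blocks never increases.
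\item At a stopping time, select $m$ blocks of order at least $\ell$. They generate an $m$-coalescent, to which we assign new orders starting from $1$. A block with new order $k$ is then contained in a block of the original coalescent with order at least $k+\ell-1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\xi_k\ge2$, then the new block has order at least $k+1$, and $Y_{k+1}$ changes by $1-\xi_{k+1}$. If $\xi_k\le1$, then $Y_{k+1}$ does not change. Mergers with $\xi_k\ge2$ occur at rate $\lambda(Y_k)$, and each block of order at least $k$ takes part in one of them at rate $\delta(Y_k)$. This proves (i). Statement (ii) is immediate from \eqref{rule}. Statement (iii) follows from consistency, the strong Markov property and induction over the mergers, because \eqref{rule} does not decrease when orders are raised or participants are added.
\end{proof}

In particular, (ii) implies
\begin{equation}\label{trivial}
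S_n\le1+\log_2n .
\end{equation}
The next lemma will be used once the number of blocks of some order is known to stay small. It exploits that these blocks cannot avoid each other for long.

\begin{lem}\label{window}
Let $n\ge3$, $k\ge1$, $m\ge2$ and $Q:=6\lambda(m)\log(m\log n)$. Outside an event of probability at most $9/\log n$, the inequality $\sup_tY_k(t)\le m$ implies
\[\sup_{t\ge0}Y_{k+1}(t)\le2Q+1\qquad\text{and}\qquad S_n\le k+3+\log_2Q .\]
\end{lem}

\begin{proof}
Let $D:=2\log(m\log n)\ge1$. We discard three kinds of events. The first is that more than one block is left at time $3\log n$. Since each pair merges at rate $1$, its probability is at most $1/n$. The other two refer to the intervals $(iD,(i+1)D]$ with $0\le iD\le3\log n$, of which there are at most $4\log n$.

For each such interval, we discard the event that $Y_k(iD)\le m$ and that the blocks of order greater than $k$ present at time $iD$ have not all merged by time $(i+1)D$. Its probability is at most $m^2e^{-D}=(\log n)^{-2}$. We also discard the event that the interval contains more than $Q$ mergers with $\xi_k\ge2$ that start from a state with $Y_k\le m$. The number of these mergers is dominated by a Poisson variable with mean $Q/3=D\lambda(m)\ge D$. By Chernoff's bound, this event has probability at most $e^{-D}\le(\log n)^{-2}$.

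Suppose that none of the discarded events occurs and that $\sup_tY_k(t)\le m$. For $(i+1)D\le t<(i+2)D$, call a block at time $t$ old if it contains a block that had order greater than $k$ at time $iD$. All other blocks, including all blocks at times $t<D$, are called young. At any time there is at most one old block.

A block of order $k+1+u$, with $u\ge0$, contains at least $2^u$ mergers with $\xi_k\ge2$ in its history, as follows by induction on $u$. For the young blocks, all such mergers lie in the current or the preceding interval, and so their total number is at most $2Q$. This proves $Y_{k+1}\le2Q+1$, and it shows that young blocks have order at most $k+2+\log_2Q$. Finally, at some time two blocks of order $S_n-1$ coexist, and one of them is young.
\end{proof}

\section{A lower bound by restarting}\label{sec_lower}

In this section and the next one we assume \eqref{log}. We first show that about $g(n)$ blocks of order at least $2$ are present at a suitable stopping time.

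\begin{lem}\label{step}
For $n\ge2$, let $\sigma:=\inf\{t\ge0:\ Y_2(t)\ge r(Y_1(t))/2\}$. Then $1\le Y_2(\sigma)\le n/2$ and
\[\E\Big[\log^+\frac{g(n)}{Y_2(\sigma)}\Big]\ \le\ \log8+6c_\Lambda .\]
\end{lem}

\begin{proof}
The time $\sigma$ is that of a merger, at the latest the last one, and the bounds for $Y_2(\sigma)$ are clear. Consider
\[V(t):=\sum_{s\le t}\frac{Y_2(s)-Y_2(s-)}{r(Y_1(s-))}.\]
Because $r(Y_1)$ does not increase in time, each jump of $V$ is at most the corresponding jump of $Y_2/r(Y_1)$. Hence $V(\sigma-)\le1/2$ and $V(\sigma)\le3/2$. By Lemma \ref{drift} (i), the drift of $V$ before time $\sigma$ is
\[\delta(Y_1)\Big(1-\frac{Y_2}{r(Y_1)}\Big)\ \ge\ \frac{\delta(Y_1)}2 .\]
Therefore $\E\int_0^\sigma\delta(Y_1(t))\,dt\le3$, and Lemma \ref{lograte} yields $\E[\log(n/Y_1(\sigma))]\le3c_\Lambda$. It remains to note that, by Lemma \ref{prop},
\[g(n)\ \le\ 4\Big(\frac n{Y_1(\sigma)}\Big)^2r(Y_1(\sigma))\ \le\ 8\Big(\frac n{Y_1(\sigma)}\Big)^2Y_2(\sigma).\qedhere\]
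\end{proof}

\begin{prop}\label{lower}
Let $w\ge2$ and $b_0\ge1$ be integers such that $g(wb)\le b$ for all $b\ge b_0$. Then, with $c_1:=\log32+6c_\Lambda$, we have for all $j,n\ge1$,
\[d(n)-d(b_0)\ \le\ \Big(j+1+\frac{c_12^j}{\log w}\Big)\,\E\big[\lceil S_n/j\rceil\big].\]
\end{prop}

\begin{proof}
Put $m_0:=n$. Run the coalescent up to time $\sigma$, retain the $m_1:=Y_2(\sigma)$ blocks of order at least $2$, and repeat the procedure with the $m_1$-coalescent that they generate. This produces a Markov chain $m_0,m_1,\ldots$, which is absorbed at $1$ after $\zeta$ steps, say. Lemma \ref{drift} (iii) gives $S_n\ge\zeta$.

Let $e_i:=\log^+(g^{\circ i}(n)/m_i)$. By Lemma \ref{prop} (ii),
\[e_{i+1}\ \le\ \log4+2e_i+\log^+\frac{g(m_i)}{m_{i+1}},\]
and Lemma \ref{step} implies $\E[e_j]\le c_12^j$, whatever the initial value $n$.

Next let $\tilde d(b):=d(b\vee b_0)$. Then $\tilde d(b)\le1+\tilde d(g(b))$. Also, $d(wb)\le d(b)+1$ for $b\ge b_0$, and consequently
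\[\tilde d(b')\ \le\ \tilde d(b)+1+\frac{\log^+(b'/b)}{\log w},\qquad b,b'\ge1.\]
Combining these inequalities, we find $\tilde d(m_0)-\tilde d(m_j)\le j+1+e_j/\log w$. By the Markov property, it follows for $i\ge0$ that
\[\E\big[\tilde d(m_{ij})-\tilde d(m_{(i+1)j})\big]\ \le\ \Big(j+1+\frac{c_12^j}{\log w}\Big)\PP(\zeta>ij).\]
Summation over $i$ proves the claim.
\end{proof}

\section{An upper bound by occupation times}\label{sec_upper}

For $k\ge1$ and real $y\ge0$, we introduce the weighted occupation time
\[v_k(y):=\E\int_0^\infty\delta(Y_k(t))\,\mathbf 1_{\{Y_k(t)>y\}}\,dt .\]
It vanishes for $y\ge n$. Since $\delta(b)\le2\mu(b)/b$, and since the relative decrements of $Y_1$ add up to at most $\log n$, we have
\begin{equation}\label{apriori}
v_k(y)\ \le\ v_1(0)\ \le\ 2\log n .
\end{equation}
The process $Y_k$ decreases only in mergers with $\xi_k\ge2$, and then by $\xi_k-1$. By consistency and Lemma \ref{lograte}, the downward jumps of $\log(Y_k\vee y)$ therefore have an expected total size of at most $c_\Lambda v_k(y)$. As $Y_k\le1$ in the end, it follows for $y\ge1$ that
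\begin{equation}\label{sup}
\PP\Big(\sup_{t\ge0}Y_k(t)>2y\Big)\ \le\ 2c_\Lambda v_k(y).
\end{equation}

The following lemma says that the blocks of higher order spend little time far above the level $g(m)$, unless $Y_k$ spends time above $m$. Let $A:=1+8c_\Lambda$.

\begin{lem}\label{transfer}
For integers $j,k,m\ge1$ and real $y\ge1$,
\[v_{k+j}(4y)\ \le\ A\,v_k(m)+2^{4-j}\,\frac{g(m)}y\,v_k(y).\]
\end{lem}

\begin{proof}
Give a block $B$ the weight $\min(1,2^{o(B)-k-j})$ if $o(B)>k$, and the weight $0$ otherwise. Let $W$ be the total weight, and write $X:=Y_k$ and $Z:=Y_{k+j}$. Then $Z\le W\le X$. In a merger with $\xi_{k+1}\ge1$, the new block weighs at most as much as the participants together. Hence $W$ increases only in mergers with $\xi_k\ge2$ and $\xi_{k+1}=0$, and then by $2^{1-j}$. We consider
\[\Phi(W,X):=\log^+\frac W{2y\,(1\vee X/m)^2}.\]
This process is non-negative and starts at $0$. So the total size of its downward jumps is at most that of its upward jumps. We estimate both, marking the values after a merger by a prime.

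\medskip

(a) Upward jumps. We first change $W$ and then $X$. The difference $\Phi(W',X)-\Phi(W,X)$ is positive only if $W'=W+2^{1-j}>2y(1\vee X/m)^2$. Because $y\ge1$, this entails $W>y(1\vee X/m)^2$. Then $X>y$, and the difference is at most
\[\frac{2^{1-j}}W\ \le\ \frac{2^{1-j}}{y\,(1\vee X/m)^2}.\]
By Lemma \ref{prop} (ii), such mergers occur at a rate of at most
\[\lambda(X)=\delta(X)\,r(X)\le2\,\delta(X)\,(1\vee X/m)^2\,g(m).\]
The remaining difference $\Phi(W',X')-\Phi(W',X)$ is at most twice the size of the downward jump of $\log(X\vee m)$. Altogether, the upward jumps of $\Phi$ have an expected total size of at most
\begin{equation}\label{up}
2^{2-j}\,\frac{g(m)}y\,v_k(y)+2c_\Lambda v_k(m).
\end{equation}

(b) Downward jumps. Consider a state with $X\le m$ and $Z>4y$, so that $\Phi=\log(W/(2y))>\log2$. In a merger with $\xi_{k+j}\ge1$, the loss $W-W'$ equals $\xi_{k+j}-1$ plus the weight of the participants of order less than $k+j$. Through these mergers, $W$ decreases at rate
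\[\mu(Z)+(W-Z)\,\delta(Z+1)\ \ge\ \tfrac12\,W\delta(Z),\]
where we used Lemma \ref{prop} (i). In each of them, $\Phi$ falls by at least
\[\min\Big(\log\frac W{W'},\,\log2\Big)\ \ge\ \frac{W-W'}{2W}.\]
Hence the downward jumps of $\Phi$ have an expected total size of at least
\begin{equation}\label{down}
\frac14\,\E\int_0^\infty\delta(Z)\,\mathbf 1_{\{Z>4y,\,X\le m\}}\,dt\ \ge\ \frac14\big(v_{k+j}(4y)-v_k(m)\big),
\end{equation}
the last step being due to $\delta(Z)\le\delta(X)$. Comparing \eqref{up} and \eqref{down} gives the claim.
\end{proof}

We now iterate this inequality. Its last coefficient can be made small either by taking $j$ large or by taking $y$ much larger than $g(m)$, and we allow for both options.

\begin{prop}\label{upper}
Let $0<\e\le1/2$, and let $q\in\N$ satisfy $2^{q\e}\ge A+1$. Let $j,K\ge1$ and $y_0\ge4$ be integers such that $2^jK\ge2^{6+4q}$ and such that the map $h:=Kg$ fulfills
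\begin{equation}\label{half}
h(2b)\le b\qquad\text{for all }b\ge y_0 .
\end{equation}
Put $I_n:=\min\{i\ge0:\ h^{\circ i}(n)\le y_0\}$. Then, as $n\to\infty$,
\[\PP\Big(S_n>\frac j{1-\e}\big(I_n+7\e\log_2\log n\big)\Big)\ =\ O\Big(\frac1{\log n}\Big).\]
\end{prop}

\begin{proof}
By \eqref{half} and monotonicity, $h(b)<b$ for $b>y_0$. Thus, for $y\in\N$, the number
\[I(y):=\min\{i\ge0:\ h^{\circ i}(n)\le y\vee y_0\}\ \le\ I_n\]
is finite, and $I(y)\le I(2y)+1$. Let $\theta:=2^q$. We show by induction on $l\ge0$ that
\begin{equation}\label{claim}
v_{1+lj}(y)\ \le\ 2\log n\,\Big(\theta^{I(y)-(1-\e)l}+(y_0/y)^q\Big),\qquad y\in\N .
\end{equation}
For $l=0$ and for $y\le y_0$ this follows from \eqref{apriori}, and for $y\ge n$ the left-hand side vanishes. Let $y_0<y<n$, and define
\[y^+:=\max\{m\le n:\ h(m)\le y\},\qquad y^-:=\lfloor y/4\rfloor .\]
Lemma \ref{transfer}, with $m=y^+$ and with $y/4$ in place of $y$, gives
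\[v_{k+j}(y)\ \le\ A\,v_k(y^+)+\frac{2^{6-j}}K\,v_k(y^-)\ \le\ A\,v_k(y^+)+\theta^{-4}v_k(y^-).\]
Since $y^-\ge y/8$, we have $I(y^-)\le I(y)+3$. Since $h^{\circ(I(y)-1)}(n)\le y^+$, we have $I(y^+)\le I(y)-1$. Moreover, by \eqref{half}, either $y^+\ge2y$, or else $y^+=n$ and $v_k(y^+)=0$. If \eqref{claim} holds for $l$, then $v_{1+(l+1)j}(y)$ is therefore bounded by the right-hand side of \eqref{claim} multiplied by
\[A\theta^{-1}+\theta^{-4}\theta^3=(A+1)\theta^{-1}\le\theta^{-(1-\e)}.\]
This completes the induction.

Now choose
\[l:=\Big\lceil\frac{I_n+2\e\log_2\log n}{1-\e}\Big\rceil,\qquad k:=1+lj,\qquad y:=\big\lceil y_0(\log n)^{2\e}\big\rceil .\]
As $q\e\ge1$, formula \eqref{claim} gives $v_k(y)\le4/\log n$. By \eqref{sup} and Lemma \ref{window} with $m=2y$, we have $S_n\le k+3+\log_2Q$ with probability $1-O(1/\log n)$. Here $\lambda(m)\le m^2$ implies $\log_2Q\le(4\e+o(1))\log_2\log n$, and the assertion follows.
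\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{one}}\label{sec_proofs}

In view of \eqref{trivial}, the exceptional event in Proposition \ref{upper} contributes only $O(1)$ to $\E[S_n]$.

\begin{proof}[Proof of Theorem \ref{general}]
Recall that $g(2b)\le b$ for all $b\ge1$. The lower bound is Proposition \ref{lower} with $w=2$ and $b_0=j=1$. The upper bound follows from Proposition \ref{upper} with $\e=1/2$, $K=1$, $j=6+4q$ and $y_0=4$, because then $I_n\le d(n)$.

Under \eqref{log} we have $\Lambda(\{1\})=0$. By Schweinsberg's criterion \cite{Schw00}, the coalescent then comes down from infinity if and only if $\sum_{b\ge2}1/\mu(b)<\infty$. In this case, the inequality $\mu(b)\le b\,\delta(n)$ for $b\le n$ shows that $\log n=O(\delta(n))$. Lemma \ref{prop} (iii) gives $\log\log n=O(d(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Lemma \ref{prop} (iv), we now have $g(b)=o(b)$. Hence Proposition \ref{lower} applies to every $w$, with a suitable $b_0$. Given $j$, choose $w$ such that $\log w\ge c_12^j$. This yields
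\begin{equation}\label{lowone}
\E[S_n]\ \ge\ \frac j{j+2}\,d(n)-O(1).
\end{equation}

For the other direction, fix $\e\le1/2$ and $q$ as in Proposition \ref{upper}, and let $j=1$ and $K=2^{5+4q}$. Define $K_1:=K$ and $K_{i+1}:=4KK_i^2$. By Lemma \ref{prop} (ii) and induction, $h^{\circ i}\le K_i\,g^{\circ i}$. Let $u:=\lceil1/\e\rceil$, and take $y_0\ge4$ so large that $K_{u+1}\,g(2b)\le b$ for all $b\ge y_0$. Then \eqref{half} holds, $h(y_0)\le y_0$, and
\[h^{\circ(u+1)}(b)\ \le\ K_{u+1}\,g\big(g^{\circ u}(b)\big)\ \le\ g^{\circ u}(b)\vee y_0,\qquad b\ge1.\]
Iterating this estimate, we obtain
\[I_n\ \le\ (u+1)\lceil d(n)/u\rceil\ \le\ (1+\e)\,d(n)+u+1.\]
Proposition \ref{upper} now gives
\[\E\big[(S_n-d(n))^+\big]\ \le\ 4\e\,d(n)+14\e\log_2\log n+O(1).\]
Since $\e$ here and $j$ in \eqref{lowone} are arbitrary, the theorem follows from the identity $|x|=2x^+-x$.
\end{proof}

\section{The limiting equations}\label{sec_ode}

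Let $1<\al\le2$ and $f(x,y):=x^\al-(\al/\beta)x^\beta y$, so that $x_{k+1}'=f(x_k,x_{k+1})$. These linear equations have unique solutions, which are positive for $s>0$. For each $c>0$, they are also satisfied by the functions $c\,x_k(c^\beta s)$. Put
\[\iota_k:=x_k'+\frac{x_k^\al}\beta,\qquad\mathcal N_k:=\frac1\beta\int_0^\infty x_k(s)^\al\,ds,\qquad\chi:=\int_0^1(1-z^\beta)^\al\,dz .\]
We have $\iota_1=0$ and, by convexity,
\[\beta\,\iota_{k+1}=x_{k+1}^\al-x_k^\al-\al x_k^\beta(x_{k+1}-x_k)\ge0.\]
Furthermore,
\begin{equation}\label{diff}
(x_k-x_{k+1})'=\iota_k-\frac\al\beta\,x_k^\beta\,(x_k-x_{k+1}),
\end{equation}
which implies $x_{k+1}\le x_k$. For $k=1$, the solution of \eqref{diff} is $x_1-x_2=x_1^\al$. Up to the scaling of time, this is the limit law for the length of an external branch from \cite[Theorem 1.3]{DK19b}.

\begin{prop}\label{exponent}
The sequences $\bar x_k^{-1/k}$ and $\mathcal N_k^{-1/k}$ have a common limit $R_\al$. It satisfies \eqref{Rbounds}, and $\bar x_k\le R_\al^{1-k}$ for all $k\ge1$.
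\end{prop}

\begin{proof}
(a) Fix $k$ and a point $s_0$ with $x_k(s_0)=\bar x_k$. For $s\ge s_0$, let $z_l(s):=\bar x_k\,x_l(\bar x_k^\beta(s-s_0))$. We claim that $z_l\le x_{k+l-1}$. For $l=1$ this holds because $\iota_k\ge0$. The function $f(x,y)$ is non-decreasing in $x$ for $x\ge y$. So the claim for $l$ implies $z_{l+1}'\le f(x_{k+l-1},z_{l+1})$, and with $z_{l+1}(s_0)=0$ we obtain the claim for $l+1$. Consequently,
\begin{equation}\label{super}
\bar x_{k+l-1}\ \ge\ \bar x_k\,\bar x_l .
\end{equation}
By Fekete's lemma, $\bar x_{k+1}^{1/k}$ converges to its supremum, which we denote by $1/R_\al$. In particular, $\bar x_k\le R_\al^{1-k}$. Since $\bar x_2=\max_{0\le z\le1}(z-z^\al)=\beta\al^{-\al/\beta}$, the upper bound in \eqref{Rbounds} follows. From $\iota_k\ge0$ and $x_k(s)\le\min(\bar x_k,s^{-1/\beta})$ we get $\bar x_k\le\mathcal N_k\le(\al/\beta)\bar x_k$. Thus $\mathcal N_k^{-1/k}\to R_\al$ as well.

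\medskip

(b) The first inequality in \eqref{Rbounds} holds because $\chi<\int_0^1(1-z^\beta)\,dz=\beta/\al$. It remains to prove $\limsup_k\mathcal N_{k+1}/\mathcal N_k<\chi$. For $k\ge2$, consider the pair of functions
\[x_k(\bar x_k^{-\beta}s)/\bar x_k\qquad\text{and}\qquad x_{k+1}(\bar x_k^{-\beta}s)/\bar x_k .\]
Both vanish at $0$ and are bounded by $\min(1,s^{-1/\beta})$, and the first one takes the value $1$ in $[0,1]$. They are Lipschitz uniformly in $k$, because $|x_k'|\le\bar x_{k-1}^\al/\beta$ and because $\bar x_{k-1}\le\bar x_k/\bar x_2$ by \eqref{super}. Along a subsequence that realizes the upper limit, they converge locally uniformly to Lipschitz functions $x\not\equiv0$ and $y$. These satisfy $x(0)=y(0)=0$, $y'=f(x,y)$ and $\iota:=x'+x^\al/\beta\ge0$ almost everywhere. By dominated convergence, the upper limit equals $\int y^\al/\int x^\al$.

Let $U(s):=\beta^{-1}\int_0^sx^\beta$. Solving the linear equations for $x$ and, as in \eqref{diff}, for $x-y$, we find
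\[x(s)=\int_0^se^{U(t)-U(s)}\iota(t)\,dt,\qquad y(s)=\int_0^s\big(1-e^{\beta(U(t)-U(s))}\big)e^{U(t)-U(s)}\iota(t)\,dt .\]
Where $x(s)>0$, Jensen's inequality gives
\[y(s)^\al\ <\ x(s)^\beta\int_0^s\big(1-e^{\beta(U(t)-U(s))}\big)^\al e^{U(t)-U(s)}\iota(t)\,dt .\]
The inequality is strict, since $\iota$ vanishes almost everywhere on each level set of $U$. Integrating with respect to $ds/\beta$ and substituting $z=e^{U(t)-U(s)}$, we arrive at
\[\frac1\beta\int_0^\infty y^\al\ <\ \chi\int_0^\infty\iota\ =\ \frac\chi\beta\int_0^\infty x^\al .\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{regvar}}\label{sec_regvar}

In this section $\mu$ is regularly varying with exponent $\al\in(1,2]$. We write $R:=R_\al$ and use the time scale of the external branches from \cite{DK19b},
\[t_m:=\frac m{\beta\mu(m)}.\]
It is regularly varying with exponent $-\beta$. Hence, for each $\e>0$,
\begin{equation}\label{summable}
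\log n\,\sup_{m\ge n^\e}t_m\ \longrightarrow\ 0
\end{equation}
as $n\to\infty$. By Lemma \ref{prop} (iv) and monotonicity, we have uniformly in $0\le b\le m$, as $m\to\infty$,
\begin{equation}\label{unif}
\frac{t_m\mu(b)}m=\frac1\beta\Big(\frac bm\Big)^\al+o(1),\quad\frac{t_m\lambda(b)}m=\Big(\frac bm\Big)^\al+o(1),\quad t_m\delta(b)=\frac\al\beta\Big(\frac bm\Big)^\beta+o(1).
\end{equation}
Consider an $m$-coalescent with arbitrary initial orders. Let $\mathcal M_k$ be the martingale obtained from $Y_k-Y_k(0)$ by subtracting the integrated drift. The jumps of $Y_k$ are at most $\xi_1-1$ in absolute value, and $\sum_ii(i-1)\binom bi\lambda_{b,i}=b(b-1)$. Therefore $\E[\mathcal M_k(t)^2]\le m^2t$, and Doob's inequality gives
\begin{equation}\label{doob}
\PP\Big(\sup_{t\le Tt_m}|\mathcal M_k(t)|>\eta m\Big)\ \le\ \frac{Tt_m}{\eta^2},\qquad T,\eta>0.
\end{equation}
This leads to a fluid limit in the usual way (compare \cite{DN08}, and \cite{KZ17} for Kingman's coalescent).

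\begin{lem}\label{fluid}
Let all initial orders be $1$. For fixed $k\ge1$ and $T,\eta>0$, we have, as $m\to\infty$,
\[\PP\Big(\sup_{s\le T}\Big|\frac{Y_k(st_m)}m-x_k(s)\Big|>\eta\Big)=O(t_m).\]
\end{lem}

\begin{proof}
Fix $\eta'>0$. By Lemma \ref{drift} (i), \eqref{unif} and \eqref{doob}, the following holds with probability $1-O(t_m)$: the functions $Y_i(st_m)/m$, $i\le k$, satisfy the integrated forms of $x_1'=-x_1^\al/\beta$ and $x_i'=f(x_{i-1},x_i)$ on $[0,T]$ up to an error of at most $\eta'$. On $[0,1]^2$, the function $f$ is H\"older continuous in the first variable and Lipschitz continuous in the second. By Gronwall's lemma and induction on $i$, the distance to $x_k$ is then at most $\eta$, provided that $\eta'$ is small enough.
\end{proof}

The fluid limit describes finitely many orders only. For an upper bound on $S_n$ we must also exclude that a few blocks run far ahead of the others. This is achieved by an exponential moment of the orders.

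\begin{lem}\label{stage}
Let $0<\e<1$, and let $M$ be sufficiently large. Put $\theta:=M^2$, $T:=M^\beta$ and $Z(t):=\sum_{B\in\Pi_m(t)}\theta^{o(B)}$. Then there are constants $C$ and $m^*$ with the following property. For every $m\ge m^*$ and all initial orders, there is an event $G$, determined at time $Tt_m$, such that $\PP(G^c)\le Ct_m$,
\[Y_1(Tt_m)\le\frac mM\quad\text{on }G,\qquad\text{and}\qquad\E[Z(Tt_m);\,G]\le\theta^{(1+2\e)\log_RM}Z(0).\]
\end{lem}

\begin{proof}
Let $k$ be the integer with $m\theta^{k-1}<Z(0)\le m\theta^k$. Replace each initial order $o$ by $\max(o-k+1,1)$, and mark the resulting orders and counts by a tilde. Then $o(B)\le\tilde o(B)+k-1$ for all blocks at all times, and
\begin{equation}\label{init}
\widetilde Y_{j+1}(0)\ \le\ Z(0)\,\theta^{-k-j}\ \le\ m\theta^{-j},\qquad j\ge1.
\end{equation}
We call an event likely if its complement has probability $O(t_m)$, uniformly in the initial orders.

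\medskip

(a) Let $\gamma_i:=\al^{i/2}\e/2$, and fix $u\in\N$ with $\gamma_u\ge2/\beta$. These numbers do not depend on $M$. Let $\ell:=1+\lceil(1+\e)\log_RM\rceil$. We show that, for large $M$ and $0\le i\le u$, it is likely that
\begin{equation}\label{levels}
\sup_{t\le Tt_m}\widetilde Y_{\ell+i}(t)\ \le\ mM^{-1-\gamma_i}.
\end{equation}
Apart from at most $\widetilde Y_2(0)\le mM^{-2}$ blocks, the orders $\tilde o$ agree with those arising from initial orders all equal to $1$. By Proposition \ref{exponent}, $\bar x_\ell\le M^{-1-\e}$. So the case $i=0$ follows from Lemma \ref{fluid} once $M^{-1-\e}+M^{-2}<M^{-1-\gamma_0}$. On the event \eqref{levels}, Lemma \ref{drift} (i), \eqref{unif} and \eqref{init} give, for $t\le Tt_m$,
\[\frac{\widetilde Y_{\ell+i+1}(t)}m\ \le\ M^{-2\ell}+M^{-1-\al\gamma_i}+o(1)+\frac{\widetilde{\mathcal M}_{\ell+i+1}(t)}m .\]
For large $M$, the sum of the first two terms is smaller than $M^{-1-\gamma_{i+1}}$. Thus \eqref{doob} takes us from $i$ to $i+1$.

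Put $L:=\ell+u$ and $\eta:=M^{-1-2/\beta}$. Let $G$ be the event that $\widetilde Y_L\le\eta m$ on $[0,Tt_m]$ and $Y_1(Tt_m)\le m/M$. It is likely by \eqref{levels}, Lemma \ref{fluid} and the inequality $x_1(T)<1/M$.

\medskip

(b) The orders above $L$ are handled all at once by means of
\[V:=\sum_B\theta^{(\tilde o(B)-L)^+}=\widetilde Y_1+(\theta-1)\sum_{j\ge L}\theta^{j-L}\,\widetilde Y_{j+1}.\]
We have $V(0)\le m+\theta^{1-k-L}Z(0)\le2m$. By Lemma \ref{drift} (i) and $\lambda(b)\le b\,\delta(b)$, the drift of $V$ is at most
\[\delta(\widetilde Y_L)\,(\theta-1)\sum_{j\ge L}\theta^{j-L}\,\widetilde Y_j\ \le\ \theta\,\delta(\widetilde Y_L)\,V .\]
Moreover, \eqref{unif} shows that $\theta\,\delta(\lfloor\eta m\rfloor)\,Tt_m\to(\al/\beta)\,\theta\eta^\beta T=\al/\beta$. We stop $V$ when $\widetilde Y_L$ first exceeds $\eta m$. Gronwall's lemma then yields $\E[V(Tt_m);G]\le2me^{2\al/\beta}$ for large $m$. Since $Z\le\theta^{k-1+L}V$ and $m\theta^{k-1}<Z(0)$, we conclude that
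\[\E[Z(Tt_m);\,G]\ \le\ 2e^{2\al/\beta}\,\theta^L\,Z(0).\]
For large $M$, the factor in front of $Z(0)$ is at most $\theta^{(1+2\e)\log_RM}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regvar}]
By Proposition \ref{exponent} and \eqref{trivial}, it suffices to prove convergence in probability. Let $0<\e<1$.

\medskip

(a) For the lower bound, fix $\ell\ge2$ and $0<\rho<\bar x_\ell$. By Lemma \ref{fluid}, with probability $1-O(t_m)$ an $m$-coalescent contains at some time at least $\lceil\rho m\rceil$ blocks of order at least $\ell$. At the first such time, we select $\lceil\rho m\rceil$ of them and restart. Beginning with $m=n$, we do this
\[I:=\Big\lfloor\frac{(1-\e)\log n}{\log(1/\rho)}\Big\rfloor\]
times. All occurring values of $m$ are at least $n^\e$. By \eqref{summable} and Lemma \ref{drift} (iii), it follows that $\PP(S_n\ge(\ell-1)I)\to1$. Letting $\e\to0$, $\rho\to\bar x_\ell$ and $\ell\to\infty$ gives the constant $1/\log R$.

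\medskip

(b) For the upper bound, take $M$, $\theta$ and $T$ as in Lemma \ref{stage}. We run the $n$-coalescent through $I:=\lceil\log_Mn\rceil$ stages. A stage beginning with $m>n^\e$ blocks lasts for the time $Tt_m$, and any other stage has length zero. Apply the lemma to each stage of positive length, with the current orders as initial orders, and let $G^*$ be the intersection of the resulting events. By \eqref{summable}, $\PP(G^*)\to1$. On $G^*$, at most $n^\e$ blocks remain after the last stage. The value $Z^*$ of $Z$ at that time satisfies
\[\E[Z^*;\,G^*]\ \le\ n\,\theta^{1+(1+2\e)I\log_RM}.\]
By Markov's inequality, $Z^*$ is at most $n$ times this bound with probability tending to $1$. In that case, no remaining block has an order exceeding $\log_Mn+1+(1+2\e)I\log_RM$. Lemma \ref{drift} (ii) now shows that, with probability tending to $1$,
\[S_n\ \le\ \log n\,\Big(\frac{1+2\e}{\log R}+\frac1{\log M}+\frac\e{\log2}\Big)+O(1).\]
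It remains to let $M\to\infty$ and $\e\to0$.
\end{proof}

\section{Proofs of Theorem \ref{slow} and Corollary \ref{beta}}\label{sec_slow}

If the number of blocks decreases slowly, there is time for many attempts to build a complete binary tree. Each attempt follows the evaluation order that minimizes the number of registers \cite{Ers58}, so that only a few blocks have to be kept apart at any moment.

\begin{lem}\label{trials}
Assume \eqref{log}, and let $u:=\lfloor\log_2\log\log n-2\log_2\log\log\log n\rfloor$. Then $\PP(S_n>u)\to1$ as $n\to\infty$ along those $n$ for which $\delta(n)\le(\log n)^{1/4}$.
\end{lem}

\begin{proof}
Let $t:=\sqrt{\log n}$. By Lemma \ref{lograte}, $\E[\log(n/Y_1(t))]\le c_\Lambda\delta(n)\,t=o(\log n)$. Hence $\PP(Y_1(t)\ge u+1)\to1$.

In an attempt we track some blocks and give them labels, starting with no tracked block. A tracked block keeps its label when it absorbs untracked ones. If all labels are distinct, we immediately pick an untracked block and label it $1$. If two tracked blocks have the same label $i$, we wait at most one unit of time for the next merger among the tracked blocks. If it occurs and unites these two and no other tracked block, then the new block gets the label $i+1$. Otherwise the attempt fails. By \eqref{rule}, the order of a block is never smaller than its label.

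The labels evolve like the digits of a binary counter. The label $u+1$ appears after $2^u-1$ successful mergers, and until then at most $u+1$ blocks are tracked. So we do not run out of blocks as long as $Y_1\ge u+1$. With $2\le b\le u+1$ tracked blocks, the desired merger takes place with probability
\[\frac{\lambda_{b,2}}{\lambda(b)}\big(1-e^{-\lambda(b)}\big)\ \ge\ \frac{\pi_u}{2(u+1)^2}\ \ge\ e^{-Cu}\]
for some constant $C$. Here we used that $\pi_u\ge\exp\big((u-1)\int\log(1-p)\,\Lambda(dp)\big)$ by Jensen's inequality. An attempt lasts at most $2^u$ units of time. By the Markov property,
\[\PP\big(S_n\le u,\ Y_1(t)\ge u+1\big)\ \le\ \big(1-e^{-Cu2^u}\big)^{\lfloor t/2^u\rfloor}.\]
Since $u2^u=o(\log\log n)$, the right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
For those $n$ with $\delta(n)\le(\log n)^{1/4}$, the first assertion follows from Lemma \ref{trials}. For the other $n$, Lemma \ref{prop} (iii) and Theorem \ref{general} show that $\E[S_n]$ is at least a constant multiple of $\log\log n$.

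Now let $\lambda(n)=O((\log n)^c)$. By \eqref{sums}, we have $\delta(2^{i+1})-\delta(2^i)\le2^{-i}\lambda(2^{i+1})$. Thus $\delta$ is bounded, and Lemma \ref{trials} provides the lower bound. For the upper bound we apply Lemma \ref{window} three times, each time discarding an event of probability $O(1/\log n)$. With $k=1$ and $m=n$, it gives $\sup_tY_2(t)=O((\log n)^{c+1})$. With $k=2$ and this bound as $m$, it gives $\sup_tY_3(t)=O((\log\log n)^{c+1})$. With $k=3$ and the latter bound as $m$, we obtain $S_n\le6+\log_2Q$, where
\[Q=O\big(\log\log n\,(\log\log\log n)^c\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{beta}]
Condition \eqref{log} holds, and $\pi_j\sim Cj^{-a}$ with $C=\Gamma(a+b)/\Gamma(b)$. We insert this into \eqref{sums}. For $a<1$, $\mu$ is regularly varying with exponent $2-a$, and Theorem \ref{regvar} applies. For $a\ge1$, the exponent is $1$.

If $a=1$, then $g(n)\sim n/\log n$. One application of $g$ thus takes $z=\log n$ to $z-\log z+o(1)$, which gives $d(n)\sim\log n/\log\log n$. If $1<a<2$, then $\delta$ is bounded and $g(n)$ is of order $n^{2-a}$. Now $z$ is taken to $(2-a)z+O(1)$, which gives $d(n)=\log\log n/|\log(2-a)|+O(1)$. In both cases the claim follows from Theorem \ref{one}. Finally, if $a\ge2$, then $\lambda(n)=O(\log n)$, and Theorem \ref{slow} applies.
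\end{proof}

\end{document}
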